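\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.0in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\DS}{\lambda}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ceil}[1]{\lceil #1 \rceil}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}

\begin{document}

\title{Davenport-Schinzel Sequences of Polylogarithmic Order\\ via Random Halving}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\DS(s,n)$ be the length of the longest sequence over $n$ letters that has no immediate repetition and no alternating subsequence of length $s+2$. The pigeonhole principle gives $\DS(s,n)\le\binom n2s+1$. Wellman and Pettie showed that this is tight up to a constant factor when $s\ge n^{\epsilon}$, and Geneson showed that it is asymptotically exact when $s/\sqrt n\to\infty$.

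We prove that polylogarithmic order suffices, and we determine the second-order term:
\[
\DS(s,n)=\binom n2\big(s-\Theta(\log n)\big)\qquad\mbox{for all } s\ge 50\log^3 n.
\]
The construction visits all pairs of letters by recursively halving the alphabet at random.

We also locate the transition from nearly linear to nearly quadratic length: $\DS(s,n)=n^{1+o(1)}$ if and only if $s=o(\log n)$, and $\DS(s,n)\ge n^{2-o(1)}$ if and only if $s=\omega(\log n)$. Finally, $\DS(s,n)=o(n^2)$ for $s$ up to a constant times $\log^2n/\log\log n$, so the exponent 3 above cannot be lowered below 2.
\end{abstract}

\section{Introduction}

A sequence is a \emph{Davenport-Schinzel (DS) sequence of order $s$} if consecutive symbols always differ and no two letters form an alternating subsequence $a\cdots b\cdots a\cdots b\cdots$ of length $s+2$~\cite{DS65}. Writing $|S|$ for the length of $S$, we study
\[
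\DS(s,n)=\max\{|S| \;:\; S \mbox{ is an order-$s$ DS sequence over at most $n$ letters}\},
\]
with $s\ge1$ allowed to depend on $n$. This function is nondecreasing in both arguments. Throughout, $\log$ is to base 2, implied constants are absolute, and the theorems assume that $n$ exceeds an absolute constant.

\subsection{Fixed-order Davenport-Schinzel Sequences}

For constant $s$ the function $\DS(s,n)$ is almost linear. Davenport and Schinzel~\cite{DS65} found $\DS(1,n)=n$ and $\DS(2,n)=2n-1$. For each fixed $s\ge3$, the work of Hart and Sharir~\cite{HS86}, Agarwal, Sharir, and Shor~\cite{ASS89}, Nivasch~\cite{Nivasch10}, and Pettie~\cite{Pettie15} gives sharp bounds on $\DS(s,n)/n$ in terms of the inverse-Ackermann function. Klazar~\cite{Klazar02} surveys the earlier history.

\subsection{Large-order Davenport-Schinzel Sequences}

Each pair of letters can occupy consecutive positions at most $s$ times, so
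\begin{equation}\label{eqn:ub}
\DS(s,n)\le\binom n2s+1.
\end{equation}
Roselle and Stanton~\cite{RS71} matched (\ref{eqn:ub}) up to a constant factor for $s\ge n$. Wellman and Pettie~\cite{WP18} extended this to polynomially small orders by combining Roselle-Stanton sequences according to a Zarankiewicz matrix. Their main theorem is that
\[
\DS(s,n)=\Omega\big(n^2s/(t-1)!\big)\qquad\mbox{when } s=\Omega\big(n^{1/t}(t-1)!\big).
\]
Geneson~\cite{Geneson26} recently showed that the case $t=2$ of their construction yields $\DS(s,n)\sim\binom n2s$ whenever $s/\sqrt n\to\infty$. Sparse and blocked variants of the problem are treated in~\cite{Geneson18}.

The lower bounds for smaller orders are much weaker. Wellman and Pettie proved $\DS(s,n)=\Omega(n2^s)$ for $s\le\log\log n$, and $\DS(\log n,n)\ge n2^{\Omega((\log\log n)^2)}$. They pointed out two possibilities that the known results left open: that $\DS(s,n)/n$ is at least exponential in $s$ all the way to $s=\log n$, and that $\DS(s,n)=\Theta(n^2s)$ from there on.

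\subsection{Summary and New Results}

We show that the first possibility holds and the second does not. Our bounds cover all orders and fall into three regimes.

\begin{itemize}
\item When $s\ge50\log^3n$,
\[
\DS(s,n)=\binom n2\big(s-\Theta(\log n)\big).
\]
This is our main result (Theorem~\ref{thm:main}). It lowers the order needed in~\cite{WP18,Geneson26} from polynomial to polylogarithmic, and it is sharp in the second-order term. For example, $\DS(n,n)=n^3/2-\Theta(n^2\log n)$. The estimate $\DS(s,n)\sim\binom n2s$ holds already for $s=\omega(\log^3n/(\log\log n)^2)$ (Theorem~\ref{thm:medium-lb}).

\item When $s\ge\log n$ (Theorems~\ref{thm:medium-lb} and~\ref{thm:medium-ub}),
\[
\Omega(n^2s)\cdot2^{-O\left(\sqrt{\log^3n/s}\right)}\;\le\;\DS(s,n)\;\le\;O(n^2s^3)\cdot2^{-\Omega(\log^2n/s)}.
\]

\item When $s\le\log n$ (Theorem~\ref{thm:small}),
\[
\Omega\big(2^{s/5000}\big)\;\le\;\DS(s,n)/n\;\le\;2^{O(s+s\log^\star(\log n/s))}.
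\]
\end{itemize}

Consequently the passage from length $n^{1+o(1)}$ to length $n^{2-o(1)}$ occurs exactly at $s=\Theta(\log n)$ (Corollary~\ref{cor:transition}). We do not determine the exact order at which $\DS(s,n)$ becomes $\Theta(n^2s)$. Up to constant factors, it lies between $\log^2n/\log\log n$ and $\log^3n/(\log\log n)^2$.

\subsection{Overview of the Paper}

Section~\ref{sect:padding} reduces the construction of long sequences to the task of making many pairs of letters adjacent with few alternations. Section~\ref{sect:halving} gives a random sequence that does this. The main theorem is proved in Section~\ref{sect:large}. Sections~\ref{sect:medium} and~\ref{sect:small} treat medium and small orders, and Section~\ref{sect:conclusion} lists what remains open.

\section{A Simple Reduction}\label{sect:padding}

It is convenient to allow immediate repetitions in intermediate sequences.

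\begin{definition}
Let $a\ne b$ be letters. A \emph{switch} of $\{a,b\}$ in $S$ is a pair of consecutive, unequal symbols in the restriction of $S$ to $\{a,b\}$. Let $\sigma_S(a,b)$ be the number of switches. We say $a$ and $b$ \emph{meet} if they are consecutive somewhere in $S$ itself, and let $M(S)$ be the set of pairs that meet.
\end{definition}

A sequence avoids alternations of length $s+2$ exactly when $\sigma_S(a,b)\le s$ for all pairs. Deleting symbols never increases $\sigma_S(a,b)$, and
\begin{equation}\label{eqn:concat}
\sigma_{S_1S_2\cdots S_k}(a,b)\le k-1+\sum_{i=1}^k\sigma_{S_i}(a,b).
\end{equation}
In an order-$s$ DS sequence any two consecutive symbols are a switch of a pair that meets, so $|S|-1\le s|M(S)|$. The next lemma is a converse. It uses long runs $abab\cdots$, as Roselle and Stanton~\cite{RS71} did.

\begin{lemma}\label{lem:pad}
If $S$ is a sequence over $n$ letters with $\sigma_S(a,b)\le s$ for all pairs, then
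\[
\DS(s,n)\ge\sum_{\{a,b\}\in M(S)}\max\{1,\;s-\sigma_S(a,b)\}.
\]
\end{lemma}

\begin{proof}
Collapse each run of equal symbols to one symbol. This changes neither $\sigma_S$ nor $M(S)$. For each pair in $M(S)$ choose one place where it meets, say in the order $ab$, and replace $ab$ by $a(ba)^kb$, where $k=\floor{(s-\sigma_S(a,b))/2}$. This adds $2k$ switches to $\{a,b\}$. In the restriction to any other pair it at most lengthens a run. The result is therefore an order-$s$ DS sequence, in which $a$ and $b$ are consecutive in at least $2k+1\ge\max\{1,s-\sigma_S(a,b)\}$ places.
\end{proof}

\section{Random Halving Sequences}\label{sect:halving}

Fix $\epsilon\in[0,1/2]$. For disjoint alphabets $A,B$ of size $2^k$ we define a random sequence $H(A,B)$ recursively. In the base case $k=0$,
\[
H(\{a\},\{b\})=ab.
\]
When $k\ge1$, the call \emph{aborts} with probability $\epsilon$ and returns the empty sequence. Otherwise it splits $A=A_0\cup A_1$ and $B=B_0\cup B_1$ into equal halves, uniformly at random, and returns
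\[
H(A,B)=H(A_0,B_0)\,H(A_0,B_1)\,H(A_1,B_0)\,H(A_1,B_1).
\]
All random choices in all calls are independent.

With fixed halves and no aborts, this is the familiar cache-oblivious traversal of a matrix by quadrants~\cite{FLPR99}. In that version two letters of $A$ that stay in the same half for $j$ levels alternate $\Omega(2^j)$ times. Choosing new halves in every call turns this doubling into a branching process with at most one child on average.

For distinct $u,v\in A\cup B$, let $Z(u,v)$ be the number of calls that contain both letters, are not base cases, and do not abort. By (\ref{eqn:concat}) each of them adds at most three switches to those of its subcalls. At most one base case contains both letters, so
\begin{equation}\label{eqn:Z}
\sigma_{H(A,B)}(u,v)\le3Z(u,v)+1.
\end{equation}

\begin{lemma}\label{lem:moments}
Let $|A|=|B|=2^d$ with $d\ge1$, and let $Z=Z(u,v)$ for any distinct $u,v\in A\cup B$.
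\begin{enumerate}
\item $\E Z\le d$.
\item If $\epsilon=0$ then $\E\exp(Z/(2d^2))\le e^{1/d}$.
\item If $\epsilon>0$ then $\E\exp(\epsilon^2Z/2)\le1+\epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a call on alphabets of size $2^k$, $k\ge1$, that contains $u,v$ and does not abort. If $u,v$ are on opposite sides, exactly one subcall contains both. If they are on the same side, they fall in the same half with probability $(2^{k-1}-1)/(2^k-1)<1/2$. In that event two independent subcalls contain both, and otherwise none does. In either case the expected number of subcalls containing both is at most 1, which gives part~1.

Fix $\gamma>0$, and let $g_k\ge1$ be the maximum of $\E e^{\gamma Z(u,v)}$ over all pairs when the alphabets have size $2^k$. Then $g_0=1$. Since $g\le(1+g^2)/2$ for all $g$, the two cases above both lead to
\[
g_k\le\epsilon+(1-\epsilon)\,e^\gamma\,\frac{1+g_{k-1}^2}{2}.
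\]
For part~2 take $\gamma=1/(2d^2)$ and write $h_k=\ln g_k$. Then
\[
h_k\le\gamma+h_{k-1}+\ln\cosh h_{k-1}\le\gamma+h_{k-1}+h_{k-1}^2/2,
\]
and induction gives $h_k\le k/d^2$ for $k\le d$. For part~3 take $\gamma=\epsilon^2/2$. If $g_{k-1}\le1+\epsilon$ then
\[
g_k\le\epsilon+e^{\epsilon^2/2}(1-\epsilon)(1+\epsilon+\epsilon^2/2)\le\epsilon+e^{\epsilon^2/2}(1-\epsilon^2/2)\le1+\epsilon.\qedhere
\]
\end{proof}

Only letters on opposite sides are guaranteed a chance to meet, so we put every letter on both sides. Given $n\ge2$, let $d=\ceil{\log n}$, $A=\{1,\ldots,2^d\}$, and $B=\{a' : a\in A\}$. Obtain $H_n$ from $H(A,B)$ by erasing the primes and deleting all letters larger than $n$.

Let $a,b\in[n]$ be distinct. With probability $(1-\epsilon)^d$ the recursion reaches the base case $(\{a\},\{b'\})$, and then $a,b$ meet in $H_n$. Every switch of $\{a,b\}$ in $H_n$ is a switch in $H(A,B)$ of some $u\in\{a,a'\}$ and $v\in\{b,b'\}$. By (\ref{eqn:Z}),
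\begin{equation}\label{eqn:merge}
\sigma_{H_n}(a,b)\le4+3\sum_{u\in\{a,a'\},\;v\in\{b,b'\}}Z(u,v).
\end{equation}

\section{Polylogarithmic Order Davenport-Schinzel Sequences}\label{sect:large}

\subsection{The Lower Bound}\label{sect:large-lb}

Take $\epsilon=0$, so that all pairs meet in $H_n$. There are fewer than $2^{2d+1}$ pairs in $A\cup B$. By Lemma~\ref{lem:moments}(2) and Markov's inequality, the probability that one of them has $Z(u,v)>4d^3$ is at most
\[
2^{2d+1}e^{1/d}e^{-2d}<1/2\qquad(d\ge3).
\]
By Lemma~\ref{lem:moments}(1) and (\ref{eqn:merge}), $\E\,\sigma_{H_n}(a,b)\le12d+4$ for every pair. Hence the average of $\sigma_{H_n}$ over all pairs is at most $24d+8$ with probability at least $1/2$. Some outcome therefore satisfies both
\[
\max_{\{a,b\}}\sigma_{H_n}(a,b)\le48d^3+4\qquad\mbox{and}\qquad\sum_{\{a,b\}}\sigma_{H_n}(a,b)\le\binom n2(24d+8).
\]
Lemma~\ref{lem:pad} now gives $\DS(s,n)\ge\binom n2(s-24d-8)$ for every $s\ge48d^3+4$.

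\subsection{The Upper Bound}\label{sect:large-ub}

We show that making the pairs meet forces many switches that contribute nothing to the length. The argument combines the pairwise accounting of the move-to-front rule~\cite{BM85} with a count of cache misses in the spirit of Hong and Kung~\cite{HK81}.

Let $S=x_1x_2\cdots x_m$ be an order-$s$ DS sequence over $n$ letters and let $M=M(S)$. Define $\rho_i$ to be the number of distinct letters strictly between position $i$ and the previous occurrence of $x_i$, or before position $i$ if there is no previous occurrence. A letter $b$ is counted by $\rho_i$ exactly when a switch of $\{x_i,b\}$ ends at position $i$. Writing $c_r=|\{i:\rho_i\ge r\}|$, we get
\[
\sum_{r\ge1}c_r=\sum_{i=1}^m\rho_i=\sum_{\{a,b\}}\sigma_S(a,b)\le\binom n2s.
\]
As $S$ has no immediate repetitions, $c_1=m-1$.

Fix $r\ge2$, and let $W_i$ consist of the $r$ most recently seen distinct letters in $x_1\cdots x_i$, or all of them if there are fewer than $r$. Every pair of $M$ lies in some $W_i$. Until $W_i$ reaches size $r$ it only grows, which accounts for at most $\binom r2$ pairs. Afterwards it changes only when $x_i\notin W_{i-1}$. Such a step has $\rho_i\ge r$ and creates at most $r-1$ new pairs. Thus $|M|\le\binom r2+(r-1)c_r$. Summing over $2\le r\le n$,
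\[
\binom n2s\;\ge\;m-1+\sum_{r=2}^n\left(\frac{|M|}{r-1}-\frac r2\right)\;\ge\;m-1+|M|\ln n-\binom n2.
\]
Put $L=\ln n$ and substitute $|M|\ge(m-1)/s$. For $s\ge L^2$ we obtain
\[
\frac{m-1}{\binom n2}\le\frac{s(s+1)}{s+L}=s-\frac{s(L-1)}{s+L}\le s-\frac{L(L-1)}{L+1}\le s-L+2.
\]

Since $d\le\log n+1$, and $48d^3+4\le50\log^3n$ for large $n$, Sections~\ref{sect:large-lb} and~\ref{sect:large-ub} together prove the main theorem.

\begin{theorem}\label{thm:main}
For every $s\ge50\log^3n$,
\[
\binom n2(s-24\log n-32)\;\le\;\DS(s,n)\;\le\;\binom n2(s-\ln n+2)+1.
\]
\end{theorem}

\section{Medium Order Davenport-Schinzel Sequences}\label{sect:medium}

\subsection{The Lower Bound}

With $\epsilon>0$ the branching process is subcritical. Fewer pairs meet, but the worst pair switches less often, and some of the loss can be recovered by repetition.

\begin{lemma}\label{lem:subcritical}
Let $n\ge2$, $d=\ceil{\log n}$, $0<\epsilon\le1/2$, and $t=\ceil{d/\epsilon}$. There is a sequence $S$ over $[n]$ with $\sigma_S(a,b)\le150d/\epsilon^2$ for all pairs and
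\[
|M(S)|\ge p\binom n2-\frac12,\qquad\mbox{where }\; p=1-\big(1-(1-\epsilon)^d\big)^t\ge(1-\epsilon)^d.
\]
\end{lemma}

\begin{proof}
Let $S$ be the concatenation of $t$ independent copies of $H_n$. Each pair meets with probability at least $p$. Let $Y(u,v)$ be the sum of $Z(u,v)$ over the copies. Since $t\le2d/\epsilon$, Lemma~\ref{lem:moments}(3) gives $\E\exp(\epsilon^2Y(u,v)/2)\le e^{2d}$, so $Y(u,v)>12d/\epsilon^2$ with probability at most $e^{-4d}$.

Call $S$ \emph{good} if $Y(u,v)\le12d/\epsilon^2$ for all $u,v$. It fails to be good with probability at most $2^{2d+1}e^{-4d}\le4^{-d}\le n^{-2}$. If $S$ is good then (\ref{eqn:concat}) and (\ref{eqn:merge}) give
\[
\sigma_S(a,b)\le5t+144d/\epsilon^2\le150d/\epsilon^2.
\]
The other outcomes contribute less than $1/2$ to $\E|M(S)|\ge p\binom n2$, so some good outcome has the required number of meeting pairs.
\end{proof}

\begin{theorem}\label{thm:medium-lb}
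For every $s\ge\log n$,
\begin{align*}
\DS(s,n)&\ge\binom n2\left(s-O\left(\frac{\log^3n}{(\log\log n)^2}\right)\right)
&&\mbox{and}&
\DS(s,n)&\ge\frac s4\binom n2\,2^{-O\left(\sqrt{\log^3n/s}\right)}.
\end{align*}
\end{theorem}

\begin{proof}
We use $1-\epsilon\ge4^{-\epsilon}$, valid for $0\le\epsilon\le1/2$.

For the first bound take $\epsilon=(\log d)/(4d)$ in Lemma~\ref{lem:subcritical}. Then $(1-\epsilon)^d\ge d^{-1/2}$, so $1-p\le\exp(-4d^{3/2}/\log d)\le n^{-2}$. Hence $|M(S)|>\binom n2-1$, that is, all pairs meet. No pair switches more than $s_0=2400d^3/\log^2d$ times. Lemma~\ref{lem:pad} gives $\DS(s,n)\ge\binom n2(s-s_0)$ for $s\ge s_0$, and this is trivially true for $s<s_0$.

If $s<1200d$ then $\sqrt{\log^3n/s}=\Omega(\log n)$ and the second bound follows from $\DS(s,n)\ge n$. Otherwise take $\epsilon=\sqrt{300d/s}\le1/2$, so that no pair switches more than $s/2$ times. Since $(1-\epsilon)^d\binom n2\ge2^{-d}\binom n2\ge1$, we have $|M(S)|\ge\frac12\,4^{-\epsilon d}\binom n2$. Lemma~\ref{lem:pad} gives $\DS(s,n)\ge\frac s2|M(S)|$, as required.
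\end{proof}

\subsection{The Upper Bound}\label{sect:medium-ub}

Let $S$ be an order-$s$ DS sequence of length $m=\DS(s,n)\ge n$, and let $2^D\le m$. Cut $S$ into $2^D$ intervals whose lengths differ by at most one, and make them the leaves of a complete binary tree. The root is at level 0, and each node represents the union of the intervals below it.

For a letter $a$ of $S$, let $T_a$ be the subtree of nodes that contain $a$, and let $R_a$ be the set of nodes that have two children in $T_a$. Let $I_l$ be the number of pairs $(a,v)$ with $v\in T_a$ at level $l$. Then $I_0\le n$, and $\Delta_l=I_{l+1}-I_l$ counts the pairs $(a,v)$ with $v\in R_a$ at level $l$.

\begin{lemma}\label{lem:tree}
\begin{enumerate}
\item $|R_a\cap R_b|\le s-1$ for all $a\ne b$.
\item An interval of $S$ of length $\ell$ contains at least $\sqrt{\ell/s}$ distinct letters.
\end{enumerate}
\end{lemma}

\begin{proof}
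The tree $T_a\cap T_b$ has $|R_a\cap R_b|+1$ leaves. They represent disjoint intervals, each containing both letters and hence a switch of $\{a,b\}$. This proves part~1. If an interval has $k$ letters then $\ell\le\binom k2s+1\le k^2s$ by (\ref{eqn:ub}), which proves part~2.
\end{proof}

Part~2 forces $I_l$ to grow by a factor of about $\sqrt2$ per level when $m$ is close to $n^2$. We show that part~1 allows only slightly slower growth. The Cauchy-Schwarz argument of K\H{o}v\'ari, S\'os, and Tur\'an~\cite{KST54} gives the rate $\sqrt2$. To improve on it we first group together letters whose trees share a piece of logarithmic size, much as one shortens a code before applying the Plotkin bound.

Assume $s\ge\log n$ and set
\[
D=\left\lfloor\frac{\log n}4\right\rfloor\ge4,\qquad\eta=\frac D{900s}\le\frac1{900},\qquad\theta=\sqrt{\frac{1-\eta}2},\qquad N_i=nD+\sum_{l\le i}I_l.
\]

\begin{lemma}\label{lem:cluster}
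For $0\le i\le D$, $\;\displaystyle\sum_{l=i}^{D-1}\theta^{l-i}\Delta_l\le\frac{N_i}{15\eta}$.
\end{lemma}

\begin{proof}
A \emph{cluster} is the set of level-$i$ nodes visited by some walk of at most $D$ steps in the complete tree. A cluster has at most $D/2+1\le D$ nodes. The number of clusters is at most $2^{D+1}\sum_{j\le D}3^j\le3\cdot6^D\le n/2^D$.

Suppose $T_a$ has $z$ nodes on levels $0,\ldots,i$. A depth-first tour of these nodes has fewer than $2z$ steps, so it can be cut into at most $1+2z/D$ walks of at most $D$ steps. Assign their clusters to $a$. They cover the level-$i$ nodes of $T_a$. If $K_F$ is the set of letters assigned the cluster $F$, then
\begin{equation}\label{eqn:clusters}
\sum_F\big(|K_F|+2^D\big)\le n+\frac2D\sum_{l\le i}I_l+n=\frac{2N_i}D.
\end{equation}

We define two vectors indexed by the nodes. Let $y_F(v)=\theta^{l-i}$ if $v$ is at level $l\ge i$ and lies in the subtree of a node of $F$, and let $y_F(v)=0$ otherwise. Let $w_F(v)=|\{a\in K_F:v\in R_a\}|$. Using $2\theta^2=1-\eta$, Lemma~\ref{lem:tree}(1), and $|R_a|<2^D$,
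\begin{align*}
\|y_F\|_2^2&\le D\sum_{j\ge0}(2\theta^2)^j=D/\eta,\\
\|w_F\|_2^2&=\sum_{a,b\in K_F}|R_a\cap R_b|\le s|K_F|^2+2^D|K_F|\le s\big(|K_F|+2^D\big)^2.
\end{align*}
Every node of $R_a$ at level $l\ge i$ lies in the subtree of a node of some cluster assigned to $a$. By Cauchy-Schwarz and (\ref{eqn:clusters}),
\[
\sum_{l=i}^{D-1}\theta^{l-i}\Delta_l\le\sum_F\langle y_F,w_F\rangle\le\sqrt{\frac{sD}\eta}\cdot\frac{2N_i}D=\frac{N_i}{15\eta}.\qedhere
\]
\end{proof}

Now consider the potential $G_i=\sum_{l=i}^D\theta^{l-i}N_l$. For $l\ge i$ we have
\[
N_l=N_i+(l-i)I_i+\sum_{h=i}^{l-1}(l-h)\Delta_h.
\]
Because $\theta<1/\sqrt2$, we have $\sum_{j\ge0}\theta^j<4$ and $\sum_{j\ge0}j\theta^j<9$. So by Lemma~\ref{lem:cluster},
\[
G_i\le4N_i+9I_i+9\sum_{h=i}^{D-1}\theta^{h-i}\Delta_h\le13N_i+\frac{3N_i}{5\eta}\le\frac{N_i}\eta.
\]
For $i<D$ it follows that $\theta G_{i+1}=G_i-N_i\le(1-\eta)G_i$, that is, $G_{i+1}\le2\theta G_i$. Also $G_0\le n(D+1)/\eta\le1800ns$. Therefore
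\[
I_D^2\le G_D^2\le(2\theta)^{2D}G_0^2\le2^De^{-\eta D}(1800ns)^2.
\]
On the other hand, every leaf has length at least $m/2^{D+1}$, so Lemma~\ref{lem:tree}(2) gives $I_D^2\ge2^{D-1}m/s$. Comparing the two estimates yields $m=O(n^2s^3e^{-D^2/(900s)})$. This proves the first assertion of the next theorem, and the second follows from the first by monotonicity in $s$.

\begin{theorem}\label{thm:medium-ub}
For every $s\ge\log n$, $\;\DS(s,n)\le O(n^2s^3)\cdot2^{-\Omega(\log^2n/s)}$. In particular, there is a constant $c>0$ such that $\DS(s,n)=o(n^2)$ whenever $s\le c\log^2n/\log\log n$.
\end{theorem}

\section{Small Order Davenport-Schinzel Sequences}\label{sect:small}

For $s\le\log n$ we apply the construction to small alphabets and concatenate, as in~\cite[Section~2]{WP18}. The upper bound is a version of the divide-and-conquer method of~\cite{HS86,ASS89,Nivasch10,Pettie15}, with the dependence on $s$ made explicit. Here $\log^\star x$ is the number of times $\log$ must be applied to $x$ to reach a value at most 1.

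\begin{theorem}\label{thm:small}
For every $s\le\log n$,
\[
\Omega\big(2^{s/5000}\big)\le\DS(s,n)/n\le2^{O(s+s\log^\star(\log n/s))}.
\]
\end{theorem}

\begin{proof}
The lower bound is trivial for bounded $s$. Otherwise let $d=\floor{s/2400}$ and $n'=2^d\le n$. Lemma~\ref{lem:subcritical} with $\epsilon=1/4$ and Lemma~\ref{lem:pad} give
\[
\DS(s,n')\ge(3/4)^d\binom{n'}2-\frac12=\Omega\big(n'(3/2)^d\big)=\Omega\big(n'2^{s/5000}\big).
\]
Concatenate $\floor{n/n'}$ such sequences over disjoint alphabets.

For the upper bound, use the tree of Section~\ref{sect:medium-ub} with $D=\floor{\log m}\le3\log n$. Its leaves have length 1 or 2. Let $J(h)=I_{D-h}$ count the pairs $(a,v)$ with $v\in T_a$ at height $h$. Then $J(D)\le n$. A node at height $h$ has length between $2^h$ and $2^{h+1}$, so by Lemma~\ref{lem:tree}(2),
\begin{equation}\label{eqn:J}
m\le2^{h+1}J(h)\qquad\mbox{and}\qquad J(h)\ge2^{D-h}\sqrt{2^h/s}.
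\end{equation}

Suppose $16s<h\le D$, and put $h'=\ceil{\log(4s\binom hs^2)}$. From $\binom hs\le(eh/s)^s$ we get
\begin{equation}\label{eqn:h}
h'/s\le2\log(h/s)+6\le h/s-2.
\end{equation}
Call a pair $(a,v)$ counted by $J(h')$ \emph{heavy} if $R_a$ contains at least $s$ of the ancestors of $v$ at heights $h'+1,\ldots,h$, and \emph{light} otherwise. By Lemma~\ref{lem:tree}(1), no $s$ nodes lie in both $R_a$ and $R_b$ for $a\ne b$. Thus each $v$ is in at most $\binom hs$ heavy pairs. By (\ref{eqn:J}) and the choice of $h'$, at most half of all pairs are heavy.

A binary tree with at most $s-1$ branching nodes on every root-to-leaf path has at most $2^{s-1}$ leaves. So each pair $(a,w)$ counted by $J(h)$ has at most $2^{s-1}$ light pairs $(a,v)$ below it. We conclude that $J(h')\le2^sJ(h)$.

Start from $h=D$ and replace $h$ by $h'$ until $h\le16s$. By (\ref{eqn:h}) this takes $k=O(1+\log^\star(\log n/s))$ steps. Then (\ref{eqn:J}) gives $m\le2^{16s+1}2^{sk}n$.
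\end{proof}

\begin{corollary}\label{cor:transition}
Let $s=s(n)$. Then $\DS(s,n)=n^{1+o(1)}$ if and only if $s=o(\log n)$, and $\DS(s,n)\ge n^{2-o(1)}$ if and only if $s=\omega(\log n)$.
\end{corollary}

\begin{proof}
If $x=\log n/s\to\infty$, then $s+s\log^\star x=o(\log n)$ and Theorem~\ref{thm:small} gives $\DS(s,n)=n^{1+o(1)}$. If $s=\omega(\log n)$, Theorem~\ref{thm:medium-lb} gives $\DS(s,n)\ge n^{2-o(1)}$. For the converses, use monotonicity in $s$. Along any subsequence with $s=\Omega(\log n)$, Theorem~\ref{thm:small} gives $\DS(s,n)\ge n^{1+\Omega(1)}$. Along any subsequence with $s=O(\log n)$, Theorem~\ref{thm:medium-ub} gives $\DS(s,n)\le n^{2-\Omega(1)}$.
\end{proof}

\section{Conclusion and Open Problems}\label{sect:conclusion}

Once $s\ge50\log^3n$, the pigeonhole bound exceeds $\DS(s,n)$ by $\Theta(n^2\log n)$, however large $s$ is. The change from nearly linear to nearly quadratic length happens earlier, at $s=\Theta(\log n)$. The following questions remain.

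\begin{itemize}
\item Let $s^*(n)$ be the least $s$ for which $\DS(s,n)\ge\frac12\binom n2s$. Theorems~\ref{thm:medium-lb} and~\ref{thm:medium-ub} give
\[
\Omega\left(\frac{\log^2n}{\log\log n}\right)\le s^*(n)\le O\left(\frac{\log^3n}{(\log\log n)^2}\right).
\]
We were unable to determine the correct exponent. The situation resembles the gap between the Plotkin and Gilbert-Varshamov bounds for codes, with the sets $R_a$ as codewords. Can an algebraic choice of halves outperform the random one?

\item For $s\ge50\log^3n$, the quantity $s-\DS(s,n)/\binom n2$ lies between $\ln n-O(1)$ and $24\log n+O(1)$. We have not optimized the constant 24. Is this quantity asymptotic to a constant multiple of $\log n$, and if so, which?

\item For $s\le\log n$, Theorem~\ref{thm:small} determines $\log(\DS(s,n)/n)$ up to a factor $O(\log^\star n)$. What is its exact order of growth?
\end{itemize}

\end{document}
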